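\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FSH}{\mathcal{H}}
\newcommand{\FSP}{\mathcal{P}}
\newcommand{\FSR}{\mathcal{R}}
\newcommand{\gok}{\mathfrak{k}}
\newcommand{\AU}{A_q(U)}
\newcommand{\Uq}{U_q(\mathfrak{g})}
\newcommand{\ten}{\otimes}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Quantum traces on quantum Grassmannians]{Quantum traces and
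$q$-Jacobi polynomials\\ on quantum complex Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dijkhuizen and Stokman proved that the zonal spherical functions on the
quantum complex Grassmannian $U_q(n)/(U_q(n-l)\times U_q(l))$ are
multivariable little $q$-Jacobi polynomials, and that a one-parameter
deformation of these functions gives multivariable big $q$-Jacobi
polynomials. We give a direct proof of both statements. A quantum trace maps
the algebra of symmetric polynomials homomorphically into the biinvariant
functions, and Schur orthogonality evaluates the Haar functional on the image
of each Schur polynomial. The values are the moments of the $q$-Jacobi weight,
and the theorem follows by counting dimensions. The proof uses no radial
parts, no Koornwinder polynomials and no limits of Koornwinder measures.
\end{abstract}
\maketitle

\section{Introduction}
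\label{section:intro}
Zonal spherical functions on quantum homogeneous spaces have been linked with
$q$-hypergeometric orthogonal polynomials since the first work on the quantum
$SU(2)$ group. On quantum $2$-spheres one finds Askey-Wilson polynomials,
with big and little $q$-Jacobi polynomials as limit cases
(cf.\ Koornwinder \cite{K}). Noumi, Yamada and Mimachi \cite{NYM} and
Dijkhuizen and Noumi \cite{DN} obtained the corresponding results for complex
projective space.

In higher rank the usual method goes back to Noumi \cite{N}. One restricts
biinvariant functions to the maximal torus and recognizes the radial part of
a central element as a Macdonald or Koornwinder operator. Noumi, Dijkhuizen
and Sugitani \cite{NDS} applied this to a family of quantizations, indexed by
a real parameter $\si$, of the Grassmannian
\[
U/K=U(n)/(U(n-l)\times U(l)).
\]
The method was developed further by Oblomkov and Stokman \cite{OS}, Letzter
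\cite{L} and, recently, Schl\"osser \cite{Sch}. It does not apply directly to
the quotient by the quantum subgroup $K_q=U_q(n-l)\times U_q(l)$, which
corresponds to $\si=\infty$, because $K_q$-invariant functions are constant
on the torus.

Dijkhuizen and Stokman \cite{DS} settled this case by a limit argument. They
construct fixed vectors in products of exterior powers and compute their
principal terms. For finite parameters they then identify the spherical
functions with Koornwinder polynomials, using a radial part formula quoted
from \cite{NDS}. Finally they let $\si\to\infty$, using the limit transitions
for the polynomials \cite{SK} and for their orthogonality measures \cite{S2}.
We know of no other proof in rank $l>1$.

In this paper we work at $\si=\infty$ from the start and compute the Haar
functional instead of a difference operator. The argument has three steps.
\begin{enumerate}
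\item A quantum trace defines an algebra homomorphism $\Phi$ from the
symmetric polynomials in $l$ variables to the biinvariant functions.
\item By Schur orthogonality, the Haar functional of $\Phi(s_\la)$ is a
quotient of three specializations of the Schur polynomial $s_\la$.
\item The same quotient is the average of $s_\la$ for the big or little
$q$-Jacobi weight. This is an $l\times l$ determinant evaluation.
\end{enumerate}
Positivity of the weight then makes $\Phi$ injective, a dimension count makes
it surjective, and it sends orthogonal polynomials to spherical functions.
We recover the main results \cite[Thms.\ 8.4 and 8.5]{DS} in full, for the
same generators and all parameter values. Apart from standard facts on
$GL_q(n)$, braids and Schur polynomials, we quote only the classical list of
spherical weights and the fact that one explicit numerical matrix solves the
reflection equation.

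The ingredients have the following origins. Studying spherical functions on
classical Grassmannians through symmetric functions of a matrix argument is
the approach of James and Constantine \cite{JC}. Multiplicativity of quantum
traces is known for one solution of the reflection equation (Gurevich, Pyatov
and Saponov \cite{GPS}, Kolb \cite{Ko}). For a pair of solutions it was
proved by Appel and Vlaar \cite{AV}, following Sklyanin \cite{Sk}. Our
computation with Coxeter elements combines Ram's Frobenius formula \cite{Ra}
with the usual reduction of quantum power sums (cf.\ \cite{GS}). The average
in step (3) is, for the little $q$-Jacobi weight, a case of Kaneko's integral
\cite{Ka}. In general it has the form of a relation of Gorin and Olshanski
(\cite{GO}, cf.\ \cite[\S2]{O}). We prove what we need of all these results.
What appears to be new is their use to determine the Haar functional, and
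hence the spherical functions, on the quantum Grassmannian.

Section \ref{section:classical} fixes notation and describes the classical
model of the proof. Step (3) is carried out in section
\ref{section:polynomials}. Sections \ref{section:preliminaries} and
\ref{section:spherical} contain background on the quantum unitary group and
on fixed vectors. The quantum traces are studied in section
\ref{section:traces}, and the main theorem is proved in section
\ref{section:zonal}. In \cite{DS} the generators of the algebra of
biinvariant functions are defined as limits, whereas ours are explicit.
Section \ref{section:limit}, which is needed for no other purpose, shows
that the two sets of generators coincide.

All algebras are complex and unital. We fix $0<q<1$, $n\geq2$ and
$1\leq l\leq n/2$, and write
\[
Q:=q^2,\qquad \kappa:=q-q^{-1},\qquad \al:=n-2l,\qquad i':=n+1-i .
\]

\section{The classical complex Grassmannian}
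\label{section:classical}
Weights of $U=U(n)$ are elements of $\mathbb{Z}^n$, with standard basis
$(\varepsilon_i)$, and are ordered by dominance. Let $\FSP$ be the set of
partitions with at most $l$ parts. In $\FSP$ we write $\mu\leq\la$ if
$\mu_1+\dots+\mu_j\leq\la_1+\dots+\la_j$ for all $j$. For $\la\in\FSP$ put
\[
\la^\flat:=(\la_1,\dots,\la_l,0,\dots,0,-\la_l,\dots,-\la_1)\in\mathbb{Z}^n .
\]
Clearly $\mu^\flat\leq\la^\flat$ implies $\mu\leq\la$. The Cartan-Helgason
theorem \cite[Ch.\ V, Thm.\ 4.1]{H} takes the following form for
$K=U(n-l)\times U(l)$.

\begin{thm}\label{th:classical}
The space of $K$-fixed vectors in the irreducible representation of $U$ with
highest weight $\mu$ has dimension one if $\mu=\la^\flat$ for some
$\la\in\FSP$, and is zero otherwise.
\end{thm}

Let $\Lambda_n$ and $\Lambda_l$ be the algebras of symmetric polynomials in
$z_1,\dots,z_n$ and in $x_1,\dots,x_l$. We write $m_\la$, $s_\la$, $e_r$,
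$h_r$ for the monomial, Schur, elementary and complete symmetric polynomials
(cf.\ \cite[Ch.\ I]{M}). Setting $n-l$ variables equal to zero identifies
$\Lambda_l$ with the quotient of $\Lambda_n$ by the span of the $s_\la$ with
more than $l$ parts.

\begin{rem}
Our proof imitates the following classical argument. Evaluate symmetric
polynomials at a matrix by substituting its eigenvalues. Schur orthogonality
gives
\[
\int_U s_\la(Bu^{-1}Au)\,du=\frac{s_\la(A)\,s_\la(B)}{s_\la(1,\dots,1)} .
\]
Let $B$ be the projection on the last $l$ coordinates and $A=1-B$. Then
$f\mapsto f(Bu^{-1}Au)$ is a homomorphism from $\Lambda_l$ to the
$K$-biinvariant functions. The right-hand side above is the average of
$s_\la$ for the Jacobi weight $\prod_{i<j}(x_i-x_j)^2\prod_ix_i^\al$ on
$[0,1]^l$.
\end{rem}

\section{Multivariable big and little $q$-Jacobi polynomials}
\label{section:polynomials}
Put $(a;Q)_k:=\prod_{j=0}^{k-1}(1-aQ^j)$. For $d\geq0$ we use the Jackson
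integral and the weight
\[
\int_{-d}^1f(x)\,d_Qx:=(1-Q)\sum_{i\geq0}Q^i\bigl(f(Q^i)+d\,f(-dQ^i)\bigr),
\qquad w_d(x):=\prod_{j=1}^{\al}(d+Q^jx).
\]
With $\Delta(x):=\prod_{i<j}(x_i-x_j)$, define for $f\in\Lambda_l$
\[
\langle f\rangle_d:=\frac1{Z_d}\int_{-d}^1\!\!\cdots\!\int_{-d}^1
f(x)\,\Delta(x)^2\prod_{i=1}^lw_d(x_i)\,d_Qx_1\cdots d_Qx_l ,
\]
where $Z_d$ is chosen so that $\langle1\rangle_d=1$. The measure
$w_d(x)\,d_Qx$ is positive with infinite support. Hence
$\langle f\bar f\rangle_d>0$ for $f\neq0$, and for each $\la\in\FSP$ there
is a unique $P^{(d)}_\la\in\Lambda_l$ with
\begin{equation}\label{e:defpol}
P^{(d)}_\la=m_\la+\sum_{\mu<\la}c_{\la\mu}m_\mu,\qquad
\langle P^{(d)}_\la m_\mu\rangle_d=0\quad(\mu<\la).
\end{equation}

Stokman's multivariable big and little $q$-Jacobi polynomials
$P^B_\la(x;a,b,c,d;Q,t)$ and $P^L_\la(x;a,b;Q,t)$ are defined by the same
two conditions (\cite{S1}, \cite[\S3]{DS}). For $t=Q$ their weight is
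$\Delta(x)^2\prod_iw(x_i)$, where $w(x)$ is, respectively,
\[
\frac{(Qx/c;Q)_\infty(-Qx/d;Q)_\infty}{(Qax/c;Q)_\infty(-Qbx/d;Q)_\infty}
\ \text{ on }[-d,c],\qquad
\frac{(Qx;Q)_\infty}{(Qbx;Q)_\infty}\,x^{\log_Qa}\ \text{ on }[0,1].
\]
Therefore
\begin{equation}\label{e:biglittle}
P^{(d)}_\la=P^B_\la(\,\cdot\,;1,Q^\al,1,d;Q,Q)\quad(d>0),\qquad
P^{(0)}_\la=P^L_\la(\,\cdot\,;Q^\al,1;Q,Q).
\end{equation}
Beyond the definition we need only the moments. Consider the $n$-tuple
\[
\bb_d:=(1,Q,\dots,Q^{n-l-1},\,-d,-dQ,\dots,-dQ^{l-1}).
\]

\begin{prop}\label{th:moments}
For $d\geq0$ and $\la\in\FSP$ one has
\[
\langle s_\la\rangle_d=s_\la(\bb_d)\,
\frac{s_\la(1,Q,\dots,Q^{l-1})}{s_\la(1,Q,\dots,Q^{n-1})} .
\]
\end{prop}

\begin{proof}
By continuity we may take $d>0$. Put $N:=n-l$. Let $p$ be a polynomial in
one variable of degree $<l$, and write $pw_d=\sum_{r=0}^{N-1}\gamma_rx^r$.
For integers $\nu\geq-N$ define
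\[
M_\nu(p):=\sum_{r=0}^{N-1}\gamma_r\bigl(1-(-d)^{\nu+r+1}\bigr)
\prod_{1\leq j\leq N,\ j\neq r+1}(1-Q^{\nu+j}).
\]
Integrating term by term gives
\begin{equation}\label{e:Mnu}
M_\nu(p)=\frac{(Q^{\nu+1};Q)_N}{1-Q}\int_{-d}^1x^\nu p(x)w_d(x)\,d_Qx
\qquad(\nu\geq0).
\end{equation}
For $-N\leq\nu<0$ one has $M_\nu(p)=0$. Indeed, the product over $j$
vanishes unless $r+1=-\nu$, and then the factor in front of it vanishes.

Next, $M_\nu(p)=F(Q^\nu)-(-d)^{\nu+1}G(Q^\nu)$ for polynomials $F,G$ of
degree $<N$, where for large $y$
\[
\frac{G(y)}{(Qy;Q)_N}=\sum_r\frac{\gamma_r(-d)^r}{1-Q^{r+1}y}
=-\sum_{j\geq1}(Qy)^{-j}\,(pw_d)(-dQ^{-j}).
\]
The terms with $j\leq\al$ are zero, so $\deg G<N-\al=l$. Thus
$\nu\mapsto M_\nu(p)$ is a linear combination of the $n$ sequences $b^\nu$,
$b\in\bb_d$. It follows that $\sum_{\nu\geq-N}M_\nu(p)t^{\nu+N}$ is a
polynomial of degree $<n$ divided by $\prod_b(1-bt)$. This polynomial is
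divisible by $t^N$, and $n-N=l$. Hence there are constants $\beta_k(p)$ with
\begin{equation}\label{e:Mh}
M_\nu(p)=\sum_{k=0}^{l-1}\beta_k(p)\,h_{\nu-k}(\bb_d)\qquad(\nu\geq0).
\end{equation}

Now let $\nu_i:=\la_i+l-i$. Since
$s_\la\Delta^2=\det(x_j^{\nu_i})\det(x_j^{l-i})$, we have
\[
Z_d\langle s_\la\rangle_d
=l!\,\det\Bigl(\int_{-d}^1x^{\nu_i}x^{l-j}w_d(x)\,d_Qx\Bigr)_{i,j=1}^l .
\]
By \eqref{e:Mnu} and \eqref{e:Mh}, this is a constant independent of $\la$
times
\[
\frac{\det\bigl(h_{\la_i-i+j}(\bb_d)\bigr)}{\prod_i(Q^{\nu_i+1};Q)_N}
=\frac{s_\la(\bb_d)}{\prod_i(Q^{\nu_i+1};Q)_N},
\]
where we used the Jacobi-Trudi formula. Dividing by the case $\la=0$ gives
\[
\langle s_\la\rangle_d=s_\la(\bb_d)\prod_{i=1}^l
\frac{(Q^{l-i+1};Q)_{\la_i}}{(Q^{n-i+1};Q)_{\la_i}} .
\]
The product is the required quotient by the hook-content formula
\cite[I.3, Ex.\ 1]{M}.
\end{proof}

\section{Preliminaries on the quantum unitary group}
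\label{section:preliminaries}
We keep the conventions of \cite[\S4]{DS}. The facts recalled here can be
found in \cite{NYM}, \cite[\S1]{N} and \cite{KS}.

Let $V=\CC^n$, with basis $(v_i)$, matrix units $e_{ij}$ and identity matrix
$I$, and let $P$ be the flip of $V\ten V$. A subscript $1,2,\dots,k$ on an
operator indicates the tensor factor in which it acts. Put
\[
R:=\sum_{i,j}q^{\delta_{ij}}e_{ii}\ten e_{jj}+\kappa\sum_{i>j}e_{ij}\ten e_{ji},
\qquad
g:=PR=\sum_{i,j}q^{\delta_{ij}}e_{ji}\ten e_{ij}
+\kappa\sum_{i<j}e_{ii}\ten e_{jj}.
\]
The operator $g$ satisfies the braid relation and $g^{-1}=g-\kappa$. It
commutes with $z\ten z$ for every diagonal matrix $z$.

The Hopf algebra $\AU$ is generated by the entries of a matrix $T=(t_{ij})$
and the inverse of its quantum determinant, with relations
$gT_1T_2=T_1T_2g$. One has $\Delta(t_{ij})=\sum_kt_{ik}\ten t_{kj}$ and
\[
S(T)=T^{-1},\qquad S^2(T)=D^{-1}TD,\qquad
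D:=\diag(D_1,\dots,D_n),\quad D_i:=Q^{n-i}.
\]
Restriction to the torus, $\varphi\mapsto\varphi_{|\TT}$, is the
homomorphism $T\mapsto z:=\diag(z_1,\dots,z_n)$.

Finite-dimensional comodules are completely reducible. The irreducible ones,
$V(\mu)$, are indexed by the dominant weights and have the classical
characters. If $W(\mu)\simeq V(\mu)^*\ten V(\mu)$ is the span of the matrix
coefficients of $V(\mu)$, then $\AU=\bigoplus_\mu W(\mu)$. The Haar
functional $h$ is the projection onto $W(0)=\CC$. In particular,
$h(W(\mu)W(\nu))=0$ unless $V(\nu)\simeq V(\mu)^*$.

The dual Hopf algebra $\Uq$ is generated by the entries of an upper
triangular matrix $L^+$ and a lower triangular matrix $L^-$, with
$\Delta(L^\pm_{ij})=\sum_kL^\pm_{ik}\ten L^\pm_{kj}$. It acts on every
comodule, and $L_{ij}^\pm$ shifts weights by $\varepsilon_j-\varepsilon_i$.
Its action $\rho$ on $V$ and its two actions on $\AU$ are given by
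\begin{equation}\label{e:action}
\sum_{i,j}e_{ij}\ten\rho(L^\pm_{ij})=R^\pm:=g^{\pm1}P,\qquad
u\cdot T=T\rho(u),\qquad T\cdot u=\rho(u)T .
\end{equation}

For a comodule $M$, let $T_M$ be its matrix of coefficients and $D_M$ the
value of $T_M$ at $T=D$. Then $S^2(T_M)=D_M^{-1}T_MD_M$. For $M=V^{\ten k}$
we have $T_M=\bT:=T_1\cdots T_k$ and $D_M=D^{\ten k}$. The \emph{quantum
trace} of an operator $Z$ on $M$, with entries in any algebra, is
$\Tr(Z):=\tr(D_MZ)$. We write $\Tr_j$ for the partial quantum trace over the
$j$th factor of $V^{\ten k}$. From the formula for $g$,
\begin{equation}\label{e:partial}
\Tr_1(Z_1g)=\sum_{i,j}q^{\delta_{ij}}D_iZ_{ij}e_{ij}
+\kappa\sum_{i<j}D_iZ_{ii}e_{jj}.
\end{equation}
Moreover
\begin{equation}\label{e:telescope}
qD_j+\kappa\sum_{a\leq i<j}D_i=qD_a\quad(a\leq j),
\qquad\text{so that}\qquad \Tr_1(g)=q^{2n-1}I .
\end{equation}

\begin{lem}\label{th:trace}
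\textup{(i)} $\Tr(T_M^{-1}ZT_M)=\Tr(Z)$ if the entries of $Z$ commute with
those of $T_M$.

\textup{(ii)} If $M$ is irreducible and $Z\in\End(M)$, then
$h(T_M^{-1}ZT_M)$ is the scalar matrix $\Tr(Z)/\Tr(\id_M)$.

\textup{(iii)} $\Tr_1(g^{-1}Z_2g)=\Tr(Z)I$ for every $n\times n$ matrix $Z$
with entries in an algebra.
\end{lem}

\begin{proof}
Write $T_M=(t_{ab})$ and $D_M=\diag(D_a)$ in a weight basis. Applying $S$ to
$T_M^{-1}T_M=1$ gives $\sum_bD_bS(t_{bc})t_{ab}=D_a\delta_{ac}$, which is
(i). By invariance of $h$, the matrix in (ii) commutes with $T_M$. It is
therefore scalar, and (i) determines the scalar. For (iii), note that
$g^{-1}Z_2g=R^{-1}Z_1R$, and apply to (i) the representation $T\mapsto R$ of
$\AU$ in the second factor.
\end{proof}

Let $g_i$ denote $g$ acting in the factors $i,i+1$ of $V^{\ten k}$, and let
$H_k$ be the algebra generated by $g_1,\dots,g_{k-1}$. By Jimbo's
Schur-Weyl duality \cite{J},
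\[
V^{\ten k}=\bigoplus_\la V(\la)\ten M_\la,\qquad
H_k=\bigoplus_\la\id\ten\End(M_\la),
\]
where $\la$ runs over the partitions of $k$ with at most $n$ parts, and all
$M_\la$ are non-zero. An operator $Z$ commuting with $H_k$ therefore has the
form $\bigoplus_\la Z_\la\ten\id$. For $w\in H_k$ put
\[
\ch(w):=\tr(z^{\ten k}w)=\sum_\la\tr(w|_{M_\la})\,s_\la(z).
\]
Every element of $\Lambda_n$ that is homogeneous of degree $k$ is of this
form, and $\ch(w\ten w')=\ch(w)\ch(w')$.

\section{Invariant functions and fixed vectors}
\label{section:spherical}
For $-\infty<\si\leq\infty$, with $q^\infty:=0$, put
\[
J^\si:=(1-q^{2\si})\sum_{i\leq l}e_{ii}+\sum_{l<i<l'}e_{ii}
-q^\si\sum_{i\leq l}(e_{ii'}+e_{i'i}).
\]
Then $(J^\si-1)(J^\si+q^{2\si})=0$, and $J^\infty$ is the projection on the
first $n-l$ coordinates. The matrix $J=J^\si$ satisfies the reflection
equation in the two forms
\begin{equation}\label{e:refl}
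[\,g,\ J_1g^{-1}J_1]=0,\qquad [\,g,\ J_2\,g\,J_2]=0 .
\end{equation}
The first form is \cite[Prop.\ 2.2]{NDS}. It is a direct check involving at
most four indices $i,i',j,j'$ at a time, and it holds with $q$ and $q^\si$
as independent variables. The second form follows from it, since replacing
$q$ by $q^{-1}$ turns $g$ into $Pg^{-1}P$.

For finite $\si$, let $\gok^\si\subset\Uq$ be the span of the entries of
$L^+J^\si-J^\si L^-$. This is a two-sided coideal. Call $\varphi\in\AU$
\emph{left $\si$-invariant} if $\gok^\si\cdot\varphi=0$, and \emph{right
$\si$-invariant} if $\varphi\cdot\gok^\si=0$. For $\si=\infty$ we use
instead the projection $\pi_K$ of $\AU$ onto
$A_q(K)=A_q(U(n-l))\ten A_q(U(l))$, which makes $T$ block diagonal. Left and
right $\infty$-invariance mean, respectively,
\[
(\id\ten\pi_K)\Delta(\varphi)=\varphi\ten1,\qquad
(\pi_K\ten\id)\Delta(\varphi)=1\ten\varphi .
\]
In all cases the invariant elements form a subalgebra. The $\si$-fixed
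vectors in $V(\mu)$ and in the right module $V(\mu)^*$ are defined in the
same way.

Let $\FSH^{\si,\tau}$ be the algebra of left $\si$-invariant and right
$\tau$-invariant elements. It is the direct sum of the spaces
$\FSH^{\si,\tau}(\mu):=\FSH^{\si,\tau}\cap W(\mu)$, whose non-zero elements
are the \emph{zonal $(\si,\tau)$-spherical functions}. The space
$\FSH^{\si,\tau}(\mu)$ is the tensor product of the $\tau$-fixed vectors in
$V(\mu)^*$ and the $\si$-fixed vectors in $V(\mu)$.

\begin{lem}\label{th:invariant}
Let $J=J^\si$, $-\infty<\si\leq\infty$. The entries of $TJT^{-1}$ are left
$\si$-invariant, and those of $T^{-1}JT$ are right $\si$-invariant.
\end{lem}

\begin{proof}
For $\si=\infty$ this holds because $J^\infty$ commutes with $\pi_K(T)$. For
finite $\si$, \eqref{e:action} gives
\begin{align*}
L_1^\pm\cdot(TJT^{-1})_2&=T_2R^\pm J_2(R^\pm)^{-1}T_2^{-1}
=T_2\,g^{\pm1}J_1g^{\mp1}\,T_2^{-1},\\
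(T^{-1}JT)_2\cdot L_1^\pm&=T_2^{-1}(R^\pm)^{-1}J_2R^\pm T_2
=T_2^{-1}P\,g^{\mp1}J_2g^{\pm1}\,PT_2 .
\end{align*}
So the two assertions amount to $gJ_1g^{-1}J_1=J_1g^{-1}J_1g$ and
$g^{-1}J_2gJ_2=J_2gJ_2g^{-1}$. These are the equations \eqref{e:refl}.
\end{proof}

Part (i) of the next lemma is the quantum Gelfand property, and is proved as
in \cite[\S5]{DS}. Part (ii) is of a well-known type
(cf.\ \cite[Lemma 3.2]{N}, \cite[Lemma 6.7]{DS}).

\begin{lem}\label{th:fixed}
\textup{(i)} The $\infty$-fixed vectors in $V(\mu)$, and those in
$V(\mu)^*$, form a space of dimension one if $\mu=\la^\flat$ for some
$\la\in\FSP$, and of dimension zero otherwise.

\textup{(ii)} For finite $\si$, a non-zero $\si$-fixed vector in $V(\mu)$ or
$V(\mu)^*$ has a non-zero component of weight $\mu$.

In particular, $\dim\FSH^{\si,\tau}(\mu)\leq1$ for all $\si,\tau,\mu$.
\end{lem}

\begin{proof}
Comodules over $A_q(K)$ are completely reducible, and the irreducible ones
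have the classical characters. So the multiplicity of the trivial comodule in
$V(\mu)$ is the classical one, and (i) follows from Theorem
\ref{th:classical}.

Let $v=\sum_\nu v_\nu\neq0$ be $\si$-fixed, and let $\nu$ be maximal with
$v_\nu\neq0$. Since $J^\si$ is invertible, each $L^-_{ij}v$ is a linear
combination of the vectors $L^+_{ab}v$. The $L^+_{ab}$ do not raise weights,
so these vectors have no component of weight $>\nu$. Hence $L^-_{ij}v_\nu=0$
for all $i>j$. Thus $v_\nu$ is a highest weight vector and $\nu=\mu$. For
$V(\mu)^*$, interchange $L^+$ and $L^-$.
\end{proof}

\section{Quantum traces and symmetric polynomials}
\label{section:traces}
We say that an $n\times n$ matrix $X$, with entries in some algebra, is of
\emph{type $\pm$} if $X_2g^{\pm1}X_2$ commutes with $g$. Multiplication by
a scalar and conjugation by a diagonal matrix preserve the type, and
inversion reverses it. The matrix $J^\si$ is of type $+$, and $I$ is of both
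types.

If $X$ is of type $+$, then $g_1,\dots,g_{k-1},X_k$ satisfy the relations of
the braid group of type $B_k$, that is, of braids with $k$ strands beside a
pole. Put
\[
Y_k:=X_k,\qquad Y_i:=g_iY_{i+1}g_i,\qquad X_{(k)}:=Y_1\cdots Y_k .
\]
Thus $X_{(k)}$ is the full twist of the strands about the pole. We use three
standard identities in this braid group (cf.\ \cite{tD}). The $Y_i$ commute
with each other, $X_{(k)}$ commutes with $H_k$, and for $k=a+b$
\begin{equation}\label{e:twist}
Y_1\cdots Y_a=c'\,(\id\ten X_{(a)})\,c,\qquad
Y_{a+1}\cdots Y_k=\id\ten X_{(b)} .
\end{equation}
Here
\[
c:=(g_b\cdots g_1)(g_{b+1}\cdots g_2)\cdots(g_{k-1}\cdots g_a)
\]
is the braid that carries the first $a$ strands across the last $b$, and
$c'$ is the same word read backwards. The singular matrices to which we apply
these identities are limits of invertible matrices of the same type.

For $B$ of type $-$, define $B^{(k)}$ in the same way with $g^{-1}$ in place
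of $g$. In \eqref{e:twist} this replaces $c'$ by $c^{-1}$ and $c$ by
$(c')^{-1}$. Hence $C_k:=B^{(k)}X_{(k)}$ commutes with $H_k$ and satisfies
\begin{equation}\label{e:C}
C_{a+b}=(\id\ten B^{(b)})\;c^{-1}(\id\ten C_a)\,c\;(\id\ten X_{(b)}).
\end{equation}
In $C_k$ the subscript is the number of tensor factors. Define a linear map
$\Phi_{B,X}$ on $\Lambda_n$ by
\begin{equation}\label{e:Phi}
\Phi_{B,X}(s_\la):=\Tr\bigl((C_{|\la|})_\la\bigr),
\quad\text{or equivalently}\quad
\Phi_{B,X}(\ch w)=\Tr(C_kw)\quad(w\in H_k).
\end{equation}

\begin{prop}\label{th:hom}
Let $B$ be a complex matrix of type $-$, and let $X$ be of type $+$. Then
$\Phi_{B,X}$ is an algebra homomorphism.
\end{prop}

\begin{proof}
Let $w\in H_a$ and $w'\in H_b$. Since $c\,(w\ten\id)=(\id\ten w)\,c$,
\eqref{e:C} gives
\[
C_{a+b}(w\ten w')=(\id\ten B^{(b)})\;c^{-1}(\id\ten Z)\,c\;
(\id\ten X_{(b)}w'),\qquad Z:=C_aw .
\]
Take the quantum trace over the first $a$ factors. The outer operators do not
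act in these factors. In $c^{-1}(\id\ten Z)c$, only the first bracket of $c$
involves factor $1$, and $b$ applications of Lemma \ref{th:trace}(iii) give
\[
\Tr_1\bigl((g_b\cdots g_1)^{-1}(\id\ten Z)(g_b\cdots g_1)\bigr)
=\id\ten\Tr_1(Z).
\]
The factors $2,\dots,a$ and the remaining brackets are treated in the same
way, so the middle operator becomes $\Tr(Z)\id$. The element $\Tr(Z)$
commutes with the entries of $B^{(b)}$, which are numbers. Tracing out the
last $b$ factors therefore gives $\Tr(C_aw)\Tr(C_bw')$.
\end{proof}

For $-\infty<\tau\leq\infty$ put $d(\tau):=q^{2\tau+2\al}$.

\begin{prop}\label{th:spectrum}
For $f\in\Lambda_n$ one has $\Phi_{I,J^\tau}(f)=f(Q^l\bb_{d(\tau)})$.
\end{prop}

\begin{proof}
By continuity we may take $\tau$ finite. Write $J=J^\tau$, $u=q^{2\tau}$ and
$c_k:=g_1\cdots g_{k-1}$. The diagonal entry of $c_k$ at
$v_{i_1}\ten\dots\ten v_{i_k}$ is the product over $j<k$ of $q$, $\kappa$ or
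$0$, according as $i_j=i_{j+1}$, $i_j<i_{j+1}$ or $i_j>i_{j+1}$. Hence
\begin{equation}\label{e:coxeter}
1+\kappa\sum_{k\geq1}\ch(c_k)t^k
=\prod_{i=1}^n\Bigl(1+\frac{\kappa z_it}{1-qz_it}\Bigr)
=\prod_{i=1}^n\frac{1-q^{-1}z_it}{1-qz_it}.
\end{equation}
Taking logarithms, one expresses the power sums in the $\ch(c_k)$. So these
generate $\Lambda_n$, and it suffices to check the assertion on the series
\eqref{e:coxeter}.

For $B=I$ and $b=1$, \eqref{e:C} reads $c_kC_k=(\id\ten C_{k-1})c_kJ_k$. By
\eqref{e:telescope},
\[
\Tr_1(c_kC_k)=q^{2n-1}c_{k-1}C_{k-1}J_{k-1},
\]
and iteration gives $\Tr(c_kC_k)=q^{(2n-1)(k-1)}\Tr(J^k)$. With
$y=q^{2n-1}t$, the identity to be proved becomes
\[
1+(Q-1)Q^{-n}\Tr\frac{yJ}{1-yJ}
=\frac{(1-Q^{l-n}y)(1+uQ^{-l}y)}{(1-y)(1+uy)} .
\]
Here the right-hand side is the product in \eqref{e:coxeter} at
$z=Q^l\bb_{d(\tau)}$, after telescoping. Because $(J-1)(J+u)=0$, both sides
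become polynomials of degree $\leq2$ when multiplied by $(1-y)(1+uy)$. Both
are equal to $1$ at $y=0$ and to $Q^{-n}$ at $y=\infty$. Their derivatives
at $y=0$ also agree, since
\[
\Tr(J)=\sum_{i\leq n-l}Q^{n-i}-u\sum_{i\leq l}Q^{n-i}
\]
is the sum of the entries of $Q^l\bb_{d(\tau)}$.
\end{proof}

\section{Zonal $(\infty,\tau)$-spherical functions}
\label{section:zonal}
Fix $-\infty<\tau\leq\infty$ and write $J=J^\tau$. Put
$X^\tau:=T^{-1}J^\tau T$. The matrix $\bT$ commutes with $H_k$, and
$\bT^{-1}J_k\bT=X^\tau_k$. Hence $X^\tau$ is of type $+$ and
\[
X^\tau_{(k)}=\bT^{-1}J_{(k)}\bT .
\]
The projection on the last $l$ coordinates,
\[
\Pi:=I-J^\infty=\lim_{\si\to\infty}\bigl(-q^{2\si}(J^\si)^{-1}\bigr),
\]
is of type $-$. By Proposition \ref{th:hom} we have an algebra homomorphism
\[
\Phi^{\infty,\tau}:=\Phi_{Q^{-l}\Pi,\,X^\tau}\colon\Lambda_n\to\AU .
\]

For a partition $\la$ of $k$, let $T_\la$, $J_\la$ and $\Pi_\la$ be the
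components on $V(\la)$ of $\bT$, $J_{(k)}$ and $\Pi^{\ten k}$. Thus
$\Pi_\la$ projects onto the sum of the weight spaces whose weights are
supported on the last $l$ coordinates. The element $I^{(k)}$ is central in
$H_k$, so it acts on $V(\la)\ten M_\la$ as a scalar $\theta_\la$.

\begin{lem}\label{th:explicit}
One has $\Phi^{\infty,\tau}(s_\la)
=Q^{-l|\la|}\,\theta_\la\Tr\bigl(\Pi_\la T_\la^{-1}J_\la T_\la\bigr)$.
\end{lem}

\begin{proof}
It suffices to show that $\Pi^{(k)}=I^{(k)}\Pi^{\ten k}$. We use induction
and the formula
\[
\Pi^{(k)}=g_1^{-1}\cdots g_{k-1}^{-1}\,\Pi_k\,g_{k-1}^{-1}\cdots g_1^{-1}\,
(\id\ten\Pi^{(k-1)}).
\]
Let $V':=\Pi V$. The rightmost factor kills the basis tensors outside
$V\ten V'^{\ten(k-1)}$, and it preserves each space
$v_i\ten V'^{\ten(k-1)}$. If $i\leq n-l$, then
$g^{-1}(v_i\ten v')=v'\ten v_i$ for $v'\in V'$. So $v_i$ is moved to the last
position, where $\Pi_k$ kills it. Finally, $V'^{\ten k}$ is stable under
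$H_k$, and $\Pi_k$ acts on it as the identity.
\end{proof}

If $\la$ has more than $l$ parts, then $\Pi_\la=0$. Hence
$\Phi^{\infty,\tau}$ factors through $\Lambda_l$, and we may put
\[
E_r^\tau:=\Phi^{\infty,\tau}(e_r)\qquad(1\leq r\leq l).
\]
For $f\in\Lambda_l$, let $\hat f$ be the polynomial with
$f=\hat f(e_1,\dots,e_l)$. We can now state the main result.

\begin{thm}\label{th:main}
Let $-\infty<\tau\leq\infty$. The map $\Phi^{\infty,\tau}$ is an algebra
isomorphism of $\Lambda_l$ onto $\FSH^{\infty,\tau}$. Thus
$E_1^\tau,\dots,E_l^\tau$ commute, are algebraically independent, and
generate $\FSH^{\infty,\tau}$. The space $\FSH^{\infty,\tau}(\mu)$ is zero
unless $\mu=\la^\flat$ with $\la\in\FSP$. In that case it is
one-dimensional, and is spanned by
\begin{align*}
&\hat P^B_\la\bigl(E^\tau_1,\dots,E^\tau_l;\,
1,q^{2(n-2l)},1,q^{2\tau+2(n-2l)};q^2,q^2\bigr)&&\text{if }\tau<\infty,\\
&\hat P^L_\la\bigl(E^\infty_1,\dots,E^\infty_l;\,
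q^{2(n-2l)},1;q^2,q^2\bigr)&&\text{if }\tau=\infty .
\end{align*}
Moreover, $h(\Phi^{\infty,\tau}(f))=\langle f\rangle_{d(\tau)}$ for all
$f\in\Lambda_l$.
\end{thm}

\begin{proof}
Write $\Phi=\Phi^{\infty,\tau}$, $\FSH=\FSH^{\infty,\tau}$, $d=d(\tau)$ and
$X_\la=T_\la^{-1}J_\la T_\la$.

(1) \emph{Invariance.} Every $\Phi(f)$ is a polynomial in the entries of
$X^\tau$, so it is right $\tau$-invariant by Lemma \ref{th:invariant}. The
map $(\id\ten\pi_K)\Delta$ sends $X_\la$ to $T'^{-1}X_\la T'$, where
$T'=\pi_K(T_\la)$ has its entries in the second tensor factor of
$\AU\ten A_q(K)$. Since $T'$ commutes with $\Pi_\la$, Lemma
\ref{th:trace}(i) gives
\[
\Tr(\Pi_\la T'^{-1}X_\la T')=\Tr(T'^{-1}\Pi_\la X_\la T')=\Tr(\Pi_\la X_\la).
\]
Hence $\Phi(\Lambda_l)\subset\FSH$.

(2) \emph{The Haar functional.} By Lemmas \ref{th:explicit} and
\ref{th:trace}(ii),
\[
h(\Phi(s_\la))=Q^{-l|\la|}\,\theta_\la\Tr(J_\la)\,
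\frac{\Tr(\Pi_\la)}{\Tr(\id_{V(\la)})} .
\]
Here $\theta_\la\Tr(J_\la)=\Phi_{I,J}(s_\la)=Q^{l|\la|}s_\la(\bb_d)$ by
Proposition \ref{th:spectrum}. The other two traces are the character values
$s_\la(1,\dots,Q^{l-1})$ and $s_\la(1,\dots,Q^{n-1})$. Comparing with
Proposition \ref{th:moments}, we obtain
\[
h(\Phi(f))=\langle f\rangle_d\qquad(f\in\Lambda_l).
\]
In particular $h(\Phi(f)\Phi(\bar f))>0$ for $f\neq0$, so $\Phi$ is
injective.

(3) \emph{Dimension count.} The entries of $X_\la$ are matrix coefficients of
$V(\la)^*\ten V(\la)$, all of whose weights are $\leq\la^\flat$. By Lemma
\ref{th:fixed}(i), only weights $\mu^\flat$ with $\mu\in\FSP$ occur in
$\FSH$. Put
\[
\Lambda^{\leq\la}:=\operatorname{span}\{s_\mu\mid\mu\leq\la\}
=\operatorname{span}\{m_\mu\mid\mu\leq\la\}.
\]
It follows that
\begin{equation}\label{e:filtration}
\Phi(\Lambda^{\leq\la})\subset\bigoplus_{\mu\leq\la}\FSH(\mu^\flat).
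\end{equation}
The left-hand side has dimension $\#\{\mu\in\FSP\mid\mu\leq\la\}$, and each
summand on the right has dimension at most one. So \eqref{e:filtration} is an
equality, each $\FSH(\la^\flat)$ is one-dimensional, and $\Phi$ is onto.

(4) \emph{Orthogonality.} Let $0\neq\Phi(p)\in\FSH(\la^\flat)$. Since
\eqref{e:filtration} is an equality for every $\la$, the polynomial $p$ lies
in $\Lambda^{\leq\la}$ and has a non-zero coefficient of $m_\la$. For
$\mu<\la$, the element $\Phi(m_\mu)$ lies in the sum of the $W(\nu^\flat)$
with $\nu<\la$. The comodule $V(\la^\flat)$ is self-dual, so
\[
\langle p\,m_\mu\rangle_d=h\bigl(\Phi(p)\Phi(m_\mu)\bigr)=0 .
\]
By \eqref{e:defpol}, $p$ is a multiple of $P_\la^{(d)}$, and
\eqref{e:biglittle} completes the proof.
\end{proof}

\begin{rem}
The first generator is $E_1^\tau=\sum_{i>n-l}Q^{n-l-i}(T^{-1}J^\tau T)_{ii}$.
For $n=2$ and $\tau=\infty$ this is $-q^{-1}t_{12}t_{21}\det_q^{-1}$, the
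familiar argument of the little $q$-Jacobi polynomials on the quantum
$SU(2)$ group.
\end{rem}

\section{The generators as limits}
\label{section:limit}
Put $x_i:=z_i/z_{i'}$ for $1\leq i\leq l$, and let
\[
\tilde m_r:=e_r(x_1+x_1^{-1},\dots,x_l+x_l^{-1})
\]
be the orbit sum of $x_1\cdots x_r$ under permutations and inversions of the
$x_i$. The generators $\tilde e_r^{\infty,\tau}$ and
$\tilde e_r^{\infty,\infty}$ of \cite[\S8]{DS} are by definition the two
limits in the following theorem.

\begin{thm}\label{th:limit}
Let $\si,\tau$ be finite and $1\leq r\leq l$. There is a unique
$e_r^{\si,\tau}\in\FSH^{\si,\tau}$ whose restriction to the torus is
$\tilde m_r$. One has
\[
\lim_{\si\to\infty}(-q^{\si+\tau-1})^r\,e_r^{\si,\tau}=E_r^\tau,\qquad
\lim_{\si\to\infty}(-q^{2\si-1})^r\,e_r^{\si,\si}=E_r^\infty ,
\]
the limits being taken in a fixed finite-dimensional subspace of $\AU$.
\end{thm}

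For the proof we deform $\Pi$. With $p:=q^{2\si-2\al}$, define $B^\si$ by
\[
Q^lB^\si:=-p\sum_{l<i<l'}e_{ii}+(1-p)\sum_{i\geq l'}e_{ii}
+q^{\si+2l-1}\sum_{i\leq l\text{ or }i\geq l'}D_i^{-1}e_{ii'} .
\]
The entries $(i,i')$ and $(i',i)$ of this matrix have product $p$. It is
therefore a diagonal conjugate of
$(1-p)I-J^{\si-\al}=-p\,(J^{\si-\al})^{-1}$, and so is of type $-$. Put
$\Phi^{\si,\tau}:=\Phi_{B^\si,X^\tau}$. For fixed $f$, the element
$\Phi^{\si,\tau}(f)$ is a polynomial in $q^\si$ and $q^\tau$ with
coefficients in $\AU$. At $q^\si=0$ it equals $\Phi^{\infty,\tau}(f)$.

\begin{lem}\label{th:biinvariant}
$\Phi^{\si,\tau}$ takes values in $\FSH^{\si,\tau}$.
\end{lem}

\begin{proof}
Right invariance follows from Lemma \ref{th:invariant}. Write $B=B^\si$ and
$\psi(M):=\Tr(BT^{-1}MT)$ for $M\in\End(V)$. From \eqref{e:partial} and
\eqref{e:telescope} one finds
\[
\Tr_1(B_1g)=q^{-1}\bigl((1-q^{2\si})I-J^\si\bigr).
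\]
The defining relations give $T_1^{-1}gT_1=T_2gT_2^{-1}$, whence
\[
\Tr_1(B_1T_1^{-1}gT_1)=T\,\Tr_1(B_1g)\,T^{-1}.
\]
By Lemma \ref{th:invariant}, the entries on the right are left
$\si$-invariant. Those on the left are the $\psi(M)$ with $M=e_{ji}$
($i\neq j$) or $M=qe_{jj}+\kappa\sum_{i<j}e_{ii}$, and these matrices span
$\End(V)$. So every $\psi(M)$ is left $\si$-invariant.

It remains to show that $\Phi^{\si,\tau}(\ch w)$ is a polynomial in the
$\psi(M)$. Write $\mathbf{D}=D^{\ten k}$. Since $S$ reverses products and
$S^2(\bT)=\mathbf{D}^{-1}\bT\mathbf{D}$, one has
\[
S\bigl(\Tr(N\bT^{-1}M\bT)\bigr)
=\Tr\bigl(M\,\bT^{-1}\mathbf{D}N\mathbf{D}^{-1}\bT\bigr)
\qquad(M,N\in\End(V^{\ten k})).
\]
Put $Z:=T^{-1}DBD^{-1}T$. The case $k=1$ shows that each entry of $Z$ is of
the form $S(\psi(M))$. The case $N=B^{(k)}$, $M=J^\tau_{(k)}w$ shows that
$S(\Phi^{\si,\tau}(\ch w))$ is a linear combination of the entries of
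$Z^{(k)}$, hence a polynomial in those of $Z$. Now apply $S^{-1}$.
\end{proof}

\begin{lem}\label{th:torus}
Put $\gamma:=-q^{\si+\tau-1}$. For $f\in\Lambda_n$,
\[
\Phi^{\si,\tau}(f)_{|\TT}=f\bigl(\gamma x_1,\gamma x_1^{-1},\dots,
\gamma x_l,\gamma x_l^{-1},\,-q^{2\si}Q^{-1},\dots,-q^{2\si}Q^{-\al}\bigr).
\]
\end{lem}

\begin{proof}
Write $B=B^\si$ and $X=z^{-1}J^\tau z$. Grade $V$ by
$\deg v_i=-\deg v_{i'}=l+1-i$ for $i\leq l$, and $\deg v_i=0$ for
$l<i<l'$. Then $X$ sends degree $e$ to degrees $\geq-e$, and $B$ sends
degree $e$ to degrees $\leq-e$. Let $X^0$ and $B^0$ be the parts that send
degree $e$ to degree $-e$. The matrix $\zeta:=B^0X^0$ is diagonal, and is
scalar on each homogeneous component of $V$. The diagonal entries of $D\zeta$
are the $n$ arguments of $f$ in the statement.

We claim that $C_k-\zeta^{\ten k}$ strictly lowers the total degree on
$V^{\ten k}$. For $b=1$, formula \eqref{e:C} can be written as
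\[
C_k=B_k\,\FSR^{-1}(C_{k-1}\ten I)\,\FSR\,X_k,\qquad
\FSR:=R_{1k}R_{2k}\cdots R_{k-1,k}.
\]
Each term of $\FSR^{\pm1}$ transfers a non-negative amount of degree from the
first $k-1$ factors to the last. By induction, the total degree of the first
$k-1$ factors therefore cannot increase under $C_k$. If the last factor has
degree $e$, then its degree is $\geq-e$ after $X_k$, still $\geq-e$ before
$B_k$, and $\leq e$ at the end. So $C_k$ does not raise the total degree, and
it preserves it only if equality holds at every stage. The part preserving
the degree is thus
\[
B^0_k\,(\FSR^0)^{-1}(\zeta^{\ten(k-1)}\ten I)\,\FSR^0X^0_k ,
\]
where $\FSR^0$ is the part of $\FSR$ that preserves the degree of every
factor. As $\FSR^0$ commutes with $\zeta^{\ten(k-1)}\ten I$, the claim
follows.

Since $H_k$ and $D^{\ten k}$ preserve the total degree, we get
$\Tr(C_kw)=\tr((D\zeta)^{\ten k}w)$. This is the value of $\ch(w)$ at
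$D\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
By Lemma \ref{th:fixed}(ii), a non-zero element of $\FSH^{\si,\tau}(\mu)$
restricts to a non-zero multiple of $z^\mu$ plus terms of lower weight. So
restriction to the torus is injective on $\FSH^{\si,\tau}$, which gives
uniqueness. By Lemma \ref{th:torus},
\[
\sum_{r\geq0}\Phi^{\si,\tau}(e_r)_{|\TT}\,t^r
=\prod_{i=1}^\al(1-q^{2\si}Q^{-i}t)\,
\sum_{j=0}^l\gamma^j\tilde m_j\,t^j(1+\gamma^2t^2)^{l-j}.
\]
Hence $\Phi^{\si,\tau}(e_r)_{|\TT}=\sum_{j\leq r}a_{rj}\gamma^j\tilde m_j$
for $0\leq r\leq l$, where the matrix $a=(a_{rj})$ is unitriangular. It tends
to the identity as $\si\to\infty$, both for fixed $\tau$ and for $\tau=\si$.
By Lemma \ref{th:biinvariant}, the formula
\[
\gamma^re_r^{\si,\tau}:=\sum_{j=0}^r(a^{-1})_{rj}\,\Phi^{\si,\tau}(e_j)
\]
defines an element $e_r^{\si,\tau}\in\FSH^{\si,\tau}$ with restriction
$\tilde m_r$. In the two limits the right-hand side tends to
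$\Phi^{\infty,\tau}(e_r)$ and to $\Phi^{\infty,\infty}(e_r)$, respectively.
\end{proof}

Thus $E_r^\tau=\tilde e_r^{\infty,\tau}$ for all $-\infty<\tau\leq\infty$,
and Theorem \ref{th:main} gives \cite[Thms.\ 8.4 and 8.5]{DS} exactly as they
are stated there.

\begin{rem}
The identification of the zonal $(\si,\tau)$-spherical functions with
Koornwinder polynomials for finite $\si$ and $\tau$, which is the result of
\cite{NDS}, has been neither used nor reproved here.
\end{rem}

\end{document}
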